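\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\HAn}{\mathrm{HAn}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dc}{{\dot\gamma}}
\newcommand{\dd}{{\dot\delta}}
\newcommand{\de}{{\dot\epsilon}}

\title{Classification of Lagrange Anchors\\ for Instanton Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the local Lagrange anchors of the non-abelian instanton equations in every dimension $n\ge4$. For the anti-self-dual Yang--Mills equations they correspond to twistor spinors of valence four, and each of them extends to a local BRST charge. The Donaldson--Uhlenbeck--Yau and $G_2$-instanton equations have exactly one anchor up to scale. All other instanton equations have none, and neither do the Seiberg--Witten equations.
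\end{abstract}

\tableofcontents

\section{Introduction}

We determine which instanton equations admit a Lagrange anchor and list all the anchors that exist.

Field equations $T=0$ that do not follow from an action come with neither a path integral nor a Noether theorem. Kazinski, Lyakhovich and Sharapov \cite{KazLS} isolated the missing datum and called it a Lagrange anchor. It is a differential operator $V$ such that $JV=V^*J^*$ on solutions, where $J$ is the linearization of $T$. An anchor yields a Schwinger--Dyson equation \cite{KazLS} and a Peierls bracket \cite{Sh}. Kaparulin, Lyakhovich and Sharapov \cite{KLS} showed that it also sends conservation laws to rigid symmetries. The same condition defines the variational bivectors that underlie the Hamiltonian formalism for general PDEs \cite{KKVV}.

All these constructions take the anchor as an input. Their scope therefore depends on whether the basic non-Lagrangian models possess one. This question was raised at the end of \cite{KazLS}, with self-dual Yang--Mills theory as the first example, and the list of models in \cite{LS} adds the Seiberg--Witten equations. Anchors have been constructed for many linear theories \cite{KLS,KLS2}. They have been classified for ordinary differential equations \cite{KLS} and for sigma models of AKSZ type \cite{BG}. The work closest to ours is \cite{LS}, where Lyakhovich and Sharapov found one anchor for the Donaldson--Uhlenbeck--Yau (DUY) equations on a K\"ahler manifold. To our knowledge it has remained open whether there are others, and whether the remaining instanton equations have any.

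An instanton equation requires the curvature of a connection to lie in a subalgebra $\h\subset\mathfrak{so}(n)=\Lambda^2$ for which this condition implies the Yang--Mills equation \cite{CDFN,RC}; see Definition \ref{inst}. Let $\HAn$ denote the space of anchors modulo trivial ones. We allow operators of any order, whose coefficients are arbitrary smooth functions of the point and of finitely many derivatives of the fields. No covariance is assumed.

\begin{thm}\label{main}
Consider an instanton equation with compact simple gauge algebra on a connected Riemannian manifold of dimension $n\ge4$.
\begin{enumerate}
\item[(a)] If $n=4$ and $\h=\mathfrak{su}(2)$, then $\HAn$ is naturally isomorphic to the space of symmetric spinor fields $K$ satisfying
\begin{equation}\label{tw}
\nabla_{\alpha(\da}K_{\db\dc\dd\de)}=0\,.
\end{equation}
On a contractible domain every anchor extends to a local BRST charge.
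\item[(b)] If $n=2m\ge6$ and $\h=\mathfrak{su}(m)$, then $\HAn$ is one-dimensional and is spanned by the anchor of \cite{LS}.
\item[(c)] If $n=7$ and $\h=\mathfrak g_2$, then $\HAn$ is one-dimensional and is spanned by the canonical anchor of the Chern--Simons functional.
\item[(d)] In every other case $\HAn=0$. This includes $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$ and $\mathfrak{sp}(k)\subset\mathfrak{so}(4k)$, $k\ge2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{SW}
The Seiberg--Witten equations have no nontrivial Lagrange anchor.
\end{thm}

On $\mathbb R^4$ the space in (a) has dimension $35$ and consists of the quartic forms on twistor space. None of its nonzero elements is invariant under the Euclidean group.

The mechanism can be described in a few lines. Vary the anchor condition along a solution $\eta$ of the linearized equations. The result says that the cubic expression
\begin{equation}\label{cubic}
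\int\langle W',[\eta\wedge VW]\rangle
\end{equation}
is symmetric in two solutions $W,W'$ of the adjoint equations. Now let the three fields be short plane waves. The curvature $f$ of the wave $\eta$ is a nilpotent element of the complexified algebra $\h$, and scattering off this wave acts on the other two by a null rotation $e^{\tau f}$. The symmetry of \eqref{cubic} forces the symbol of $V$ to be invariant under these rotations, and hence under all of $\h$. This fixes the order of $V$ and leaves a finite problem in representation theory.

Several ingredients have antecedents. Three-wave resonances were used to constrain integrals of motion by Zakharov and Schulman \cite{ZS}. The symbol arguments for multilinear operators are in the spirit of Gessler \cite{Ge}, and the null rotation is the one in Volkov's solution \cite{Vo}. The operators in (a) are a gauge-covariant form of Penrose's helicity raising \cite{PR}. Their existence on conformally flat spaces is suggested by twistor actions with meromorphic volume forms \cite{Co,BS} and by the shifted Poisson structures associated with anticanonical sections \cite{Sp}. We do not use those constructions.

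\section{Instanton equations and their anchors}

Let $X$ be a connected Riemannian manifold of dimension $n\ge4$, and let $A$ be a connection with compact simple structure algebra $\g$. The metric identifies vectors with covectors and $\mathfrak{so}(n)$ with $\Lambda^2$. We complexify all vector spaces and write $\langle\,,\rangle$ for the bilinear form given by the metric and an invariant form on $\g$. The classification commutes with complex conjugation, so it contains the real one.

\begin{defn}\label{inst}
A subalgebra $\h\subset\mathfrak{so}(n,\mathbb R)$ is an instanton algebra if there is an $(n-4)$-form $\Phi$ such that $*f=\Phi\wedge f$ for all $f\in\h$.
\end{defn}

The algebras $\mathfrak{su}(m)$, $\mathfrak{sp}(k)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$ and all their subalgebras are of this kind \cite{RC}. We assume that the holonomy of $X$ lies in the identity component of the normalizer of $\h$. The orthogonal splitting $\Lambda^2=\h\oplus\m$ is then parallel. In cases (a), (b), (c) this means that $X$ is oriented, K\"ahler, or a $G_2$-manifold, respectively. If $\Pi$ is the projection onto $\m$, the instanton equation is
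\begin{equation}
T(A)\equiv\Pi F_A=0\,.
\end{equation}
We use Definition \ref{inst} through the following algebraic form of the Yang--Mills equation.

\begin{prop}\label{YM}
Let $M$ be a module over a commutative $\C$-algebra, $k$ a covector with components in that algebra, and $a\in\C^n\otimes M$. If $\Pi(k\wedge a)=0$, then $k^2\,(k\wedge a)=0$. Every nonzero decomposable element of $\h$ represents a totally null plane.
\end{prop}

\begin{proof}
Put $f=k\wedge a$. Then $k\wedge *f=k\wedge\Phi\wedge f=0$, that is, $i_kf=0$. Hence $k^2f=i_k(k\wedge f)+k\wedge i_kf=0$. If $k,a\in\C^n$ are independent, then $i_kf=0$ gives $k^2=k\cdot a=0$. Exchanging $k$ and $a$ gives $a^2=0$.
\end{proof}

A local function is a smooth function on a finite jet space of connections. The shell $\Sigma$ is the set of infinite jets satisfying $T=0$ and all its differential consequences. We write $\approx$ for equality on $\Sigma$, and $\cO$ for the algebra of local functions restricted to $\Sigma$. The linearization of $T$ and its formal adjoint are
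\begin{equation}
Ja=\Pi\,d_Aa\,,\qquad J^*W=d_A^*W\,,
\end{equation}
where $a$ is a $\g$-valued 1-form and $W$ is a section of $\m\otimes\g$. Gauge invariance reads $Jd_A\approx0$.

\begin{defn}[\cite{KazLS,KLS}]
A Lagrange anchor is a linear differential operator $V:W\mapsto a$ of finite order, with local coefficients, such that
\begin{equation}\label{anchor}
JV\approx V^*J^*\,.
\end{equation}
It is trivial if $V\approx d_AL+GJ^*$ for some operators $L$ and $G\approx G^*$ of the same kind. The quotient of the space of anchors by the trivial ones is $\HAn$.
\end{defn}

\medskip\noindent\textbf{Example}. For $n=4$ we use two-component spinors, with dotted indices for the self-dual side. Then $\h=\Lambda^2_-$, $\m=\Lambda^2_+$, and the instanton equation is $F_{\da\db}=0$. Up to constant factors,
\begin{equation}
(Ja)_{\da\db}=\nabla^\alpha{}_{(\da}a_{\db)\alpha}\,,\qquad (J^*W)_{\alpha\da}=\nabla_\alpha{}^{\db}W_{\da\db}\,.
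\end{equation}
An anchor turns solutions of $J^*W=0$ into solutions of $Ja=0$, which have the opposite helicity.

\section{Polarizations and symbols}

The symbol of $J$ is $P(\xi)a=\Pi(\xi\wedge a)$. For $\xi\in\C^n$ we introduce the spaces of polarizations and adjoint polarizations,
\begin{equation}
E_\xi=\ker P(\xi)/\C\xi\,,\qquad U_\xi=\{W\in\m\;|\;i_\xi W=0\}\,.
\end{equation}
The space $U_\xi$ is the annihilator of the image of $P(\xi)$. By Proposition \ref{YM}, $E_\xi=0$ when $\xi^2\neq0$. For null $\xi\ne0$ the space $E_\xi$ is an isotropic subspace of $\xi^\perp/\C\xi$. Call a nonzero null covector \emph{regular} if $\dim E_\xi$ takes its minimal value on the null cone. The regular covectors form a dense open subset of the cone. It is preserved by the connected complex group $H$ with Lie algebra $\h$.

\begin{prop}\label{pair}
For regular $\xi$ there is a pairing $\beta_\xi:U_\xi\times E_\xi\to\C$ such that
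\begin{equation}
\langle W,\zeta\wedge a\rangle=(\zeta\cdot\xi)\,\beta_\xi(W,a)\qquad\text{for all }\zeta\in\C^n\,.
\end{equation}
If $\beta_\xi(W,a)=0$ for all $W$, then $a=0$ in $E_\xi$.
\end{prop}

\begin{proof}
If $\zeta\cdot\xi=0$, then $\zeta$ is the velocity of a curve of regular covectors through $\xi$. The kernel of $P$ has constant rank along this curve, so we may extend $a$ and differentiate. This gives $\Pi(\zeta\wedge a+\xi\wedge\dot a)=0$, whence $\langle W,\zeta\wedge a\rangle=0$. Thus $\beta_\xi$ exists.

Suppose that $\beta_\xi(\cdot,a)=0$ and choose $\zeta$ with $\zeta\cdot\xi\ne0$. Then $\Pi(\zeta\wedge a+\xi\wedge b)=0$ for some $b$. Apply Proposition \ref{YM} over $\C[\varepsilon]/(\varepsilon^2)$ to $\xi+\varepsilon\zeta$ and $a+\varepsilon b$. It gives $(\zeta\cdot\xi)\,\xi\wedge a=0$.
\end{proof}

Call $\h$ \emph{radiative} if $E_\xi\neq0$ for regular $\xi$, so that there are plane waves in every null direction.

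\begin{prop}\label{list}
A radiative instanton algebra is one of
\begin{equation}\label{three}
\mathfrak{su}(m)\subset\mathfrak{so}(2m)\ \ (m\ge2)\,,\qquad \mathfrak g_2\subset\mathfrak{so}(7)\,,\qquad \mathfrak{spin}(7)\subset\mathfrak{so}(8)\,.
\end{equation}
\end{prop}

\begin{proof}
By assumption, the totally null planes $f\in\h$ cover the null cone. As an endomorphism, each such $f$ has rank two and square zero. For $n=4$ the algebra $\h$ lies in $\Lambda^2_+$ or $\Lambda^2_-$. It contains a nilpotent element, so it is the whole of that space.

Let $n\ge5$. Include $f$ in an $\mathfrak{sl}_2$-subalgebra of the reductive algebra $\h$. Under it, $\C^n$ is the sum of two doublets and trivial modules, so it has Dynkin index $2$. We use the following part of Dynkin's table \cite{Dy}, stated up to automorphisms. The irreducible modules of index $1$ are the defining modules of $\mathfrak{sl}_m$ and $\mathfrak{sp}_{2k}$. Those of index $2$ are the vector modules of $\mathfrak{so}_l$, $l\ge5$, the module $\C^7$ of $\mathfrak g_2$, and the spin module of $\mathfrak{so}_7$.

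In particular, a nontrivial orthogonal module has index at least $2$. Indices add over the simple factors of $\h$ and multiply under restriction. Hence $f$ is a long root vector of a single simple factor, for which $\C^n$ has index $2$.

The cone is irreducible, so the planes belonging to one factor $\h_1$ cover a dense part of it. Then $\C^n$ has no trivial $\h_1$-summand. By the table, $\h_1$ is one of \eqref{three}, or $\mathfrak{so}(n)$, or $\mathfrak{sp}(k)\subset\mathfrak{so}(4k)$ with $k\ge2$. Proposition \ref{YM} excludes $\mathfrak{so}(n)$. For $\mathfrak{sp}(k)$ the planes consist of rank one tensors in $\C^{2k}\otimes\C^2$, which are not dense in the cone.

Finally, the centralizer of $\h_1$ in $\mathfrak{so}(n)$ is zero, except for the complex structure $I$ in the case of $\mathfrak{su}(m)$. But $\mathfrak u(m)$ contains the real planes $\xi\wedge I\xi$, contrary to Proposition \ref{YM}. So $\h=\h_1$.
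\end{proof}

We next need polynomial versions of these notions. Let $R=\C[\xi_1,\dots,\xi_n]$ and $p=\xi^2$, and put
\begin{equation}
\cN=\operatorname{coker}\big(P:R\otimes\C^n\to R\otimes\m\big)\,.
\end{equation}
This is the module of symbols of linear expressions in $W$, taken modulo the equation $J^*W=0$. An element of $\cN$ defines a linear function on every $U_\xi$. For depth and associated primes we refer to \cite{Ei}.

\begin{prop}\label{mod}
\begin{enumerate}
\item[(i)] The sequence $0\to R\xrightarrow{\xi}R\otimes\C^n\xrightarrow{P}R\otimes\m\to\cN\to0$ is exact. The module $\cN$ has depth at least $2$, and its associated primes are among $(0)$ and $(p)$.
\item[(ii)] If $y\in\cN$ satisfies $py=0$ and vanishes on $U_\xi$ for all regular $\xi$, then $y=0$.
\item[(iii)] Let $M_1,\dots,M_q$, $q\ge1$, be finitely generated graded modules of positive depth over separate copies of $R$. Put $\cM=M_1\otimes\dots\otimes M_q\otimes\cN$, and let $\kappa$ be the sum of the $q+1$ covector variables. Then the sequence
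\[
0\to\cM\xrightarrow{\ \kappa\ }\cM\otimes\C^n\xrightarrow{P(\kappa)}\cM\otimes\m
\]
is exact.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $Pa=0$, then $\xi\wedge a=0$ by Proposition \ref{YM}, so $a$ is a multiple of $\xi$. The Auslander--Buchsbaum formula gives depth at least $n-2$. Away from the origin the first map splits, so $\cN$ has projective dimension at most one there. Its associated primes therefore have height at most one. Off the cone $P$ has constant rank, so $\cN$ is locally free there.

(ii) By (i) it suffices to work over the local ring $R_{(p)}$. There $y=py'$ with $p^2y'=0$. Represent this relation as $p^2y'=Pa$. Proposition \ref{YM}, applied modulo $p^2$, gives $\xi\wedge a\equiv0$ modulo $p$. Hence $a=b\xi+pa'$ and $py'=Pa'$, so $y=0$.

(iii) The associated varieties of $\cM$ are products $Z_1\times\dots\times Z_q\times Z$. Here the $Z_i$ are nonzero cones, and $Z$ is $\C^n$ or the null cone. For $k\ne0$ the function $(k+\xi)^2$ does not vanish identically on $Z$. Thus $\kappa^2$ is not a zero divisor on $\cM$. By Proposition \ref{YM}, $P(\kappa)a=0$ implies $\kappa\wedge a=0$.

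It remains to see that the Koszul complex of $\kappa$ on $\cM$ is exact in degrees $0$ and $1$. Filter it by the degree in $\cN$. The leading part of $\kappa$ is $\xi$ acting on $\cN$, and $\cN$ has depth at least $2$.
\end{proof}

Suppose that $\h$ is one of \eqref{three}, and put $\cP=\operatorname{coker}P^T$. The kernel of $P^T$ is easily described.
\begin{itemize}
\item For $\mathfrak{su}(2)$ and $\mathfrak{spin}(7)$ we have $\dim\m=n-1$, and $P^T$ is injective.
\item For $\mathfrak g_2$ the map $P(\xi)$ is the cross product with $\xi$, and the kernel is generated by $\xi$.
\item For $\mathfrak{su}(m)$, split $\xi=z+w$ by type and write $W=W^{2,0}+W^{0,2}+W_0\omega$, where $\omega$ is the K\"ahler form. If $W$ is polynomial and $i_\xi W=0$, contraction with $z$ gives $pW_0=0$. What remains are the Koszul relations for $z$ and for $w$.
\end{itemize}
In all cases $\cP$ has a free resolution of length less than $n$, and so has positive depth. Moreover, the generators of the kernel are symbols of components of the Bianchi identity. Hence the instanton equation is formally integrable, and $\Sigma$ is a tower of affine bundles over $X$.

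Let $\Omega$ be the $\cO$-module of linear differential expressions in a $\g$-valued 1-form $\eta$, modulo the consequences of $J\eta=0$. Let $N$ be the analogous module for $W$ and $J^*W=0$. Both are filtered by order. All relations among the symbols lift to the equations, for $N$ by the identity $d_A^*J^*\approx0$. Therefore, in local frames,
\begin{equation}\label{gr}
\operatorname{gr}\Omega=\cO\otimes\cP\otimes\g\,,\qquad \operatorname{gr}N=\cO\otimes\cN\otimes\g\,.
\end{equation}
Variation along $\eta$ is a derivation $\delta:\cO\to\Omega$. It commutes with total derivatives, and its kernel consists of the functions on $X$.

Now let $\h$ be any instanton algebra. Let $V$ be an anchor of order at most $s$, and let $v(\xi)$ be its symbol of degree $s$ at a point of $\Sigma$. The symbol of an adjoint operator is $v^\dagger(\xi)=v(-\xi)^T$. Condition \eqref{anchor} gives $Pv=v^\dagger P^\dagger$, that is,
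\begin{equation}\label{sym}
\langle W',\xi\wedge v(\xi)W\rangle=-\langle W,\xi\wedge v(-\xi)W'\rangle\qquad\text{for all }W,W'\in\m\otimes\g\,.
\end{equation}
For regular $\xi$ it follows that $v(\xi)$ induces a map $U_\xi\otimes\g\to E_\xi\otimes\g$. By Proposition \ref{pair} this map is determined by the bilinear form
\begin{equation}
B_\xi(W',W)=\beta_\xi\big(W',v(\xi)W\big)\,,\qquad W,W'\in U_\xi\otimes\g\,.
\end{equation}
We call $B$ the \emph{reduced symbol}. Differentiating \eqref{sym} in a direction $\zeta$, we get
\begin{equation}\label{sym2}
(\zeta\cdot\xi)\,B_\xi(W',W)=-\langle W,\zeta\wedge v(-\xi)W'\rangle\,.
\end{equation}
So $B_\xi$ is symmetric for odd $s$ and skew for even $s$. In each argument it factors through the surjection $U_\xi\to E_\xi^*$ defined by $\beta_\xi$. We may thus regard it as an element of $(E_\xi\otimes\g)^{\otimes2}$.

\begin{prop}\label{red}
A field of symbols on $\Sigma$ that satisfies \eqref{sym} and has $B=0$ is the symbol of a trivial anchor. Hence an anchor with $B=0$ is equivalent to one of lower order, or to zero if $s=0$. If $\h$ is one of \eqref{three}, an anchor with $B\ne0$ is nontrivial.
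\end{prop}

\begin{proof}
Regard the components of $v$ as elements of $\cN\otimes\operatorname{End}\g$. There $Pv=0$, so $\xi\wedge v$ is annihilated by $p$. If $B=0$, Proposition \ref{mod}(ii) gives $\xi\wedge v=0$. Since $\cN$ has depth at least $2$, we obtain $v=\xi\ell+gP^\dagger$ with polynomial $\ell$ and $g$.

Now \eqref{sym} says that $P(g-g^\dagger)P^\dagger=0$. By Proposition \ref{mod}(i), $(g-g^\dagger)P^\dagger=\xi\ell'$. Therefore
\[
v=\xi\big(\ell+\tfrac12\ell'\big)+\tfrac12(g+g^\dagger)P^\dagger\,,
\]
which is the symbol of a trivial anchor. In each degree this is a statement about fixed finite-dimensional spaces. The data on the right can thus be chosen linearly in $v$, and equivariantly under the compact holonomy group. They are then globally defined local functions.

For the last assertion, suppose that $VW=d_A(LW)$ in $N$. Multiplication by $\xi$ is injective on $\cN$. By \eqref{gr}, $LW$ has order at most $s-1$ in $N$. So $v$ is a multiple of $\xi$ in $\cN$, and $B=0$.
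\end{proof}

\medskip\noindent\textbf{Example} (continuation). A null covector is $\xi_{\alpha\da}=\mu_\alpha\pi_\da$. The space $U_\xi$ is spanned by $\pi\pi$. The kernel of $P(\xi)$ consists of the $a_{\alpha\da}=\mu_\alpha\chi_\da$, and $u=\pi^\da\chi_\da$ is a coordinate on $E_\xi$. Up to a constant, $\beta_\xi(\pi\pi,a)=u$.

The polynomial $v(\xi)\pi\pi$ has degree $s$ in $\mu$ and $s+2$ in $\pi$, and it has the form $\mu\chi$. So the reduced symbol is a polynomial
\begin{equation}\label{Kpm}
K(\pi,\mu)\in\operatorname{End}\g\quad\text{of degree $s+3$ in $\pi$ and $s-1$ in $\mu$.}
\end{equation}
It vanishes if $s=0$. Nothing so far bounds $s$. The bound will come from the interaction.

\section{Crossing symmetry and holonomy}

In this section $\h$ is radiative, and $v$ is the symbol of an anchor at a point of $\Sigma$.

\begin{prop}\label{cross}
Let $\xi'=\xi+k$. Suppose that $P(k)\eta=0$, $W\in U_\xi\otimes\g$ and $W'\in U_{\xi'}\otimes\g$. Then
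\begin{equation}\label{C}
\langle W',[\eta\wedge v(\xi)W]\rangle=\langle W,[\eta\wedge v(-\xi')W']\rangle\,.
\end{equation}
\end{prop}

\begin{proof}
Apply $\delta$ to \eqref{anchor} and act on a solution $W$ of the adjoint equation. In $\Omega\otimes_\cO N$ this gives
\begin{equation}\label{var}
(\delta J)VW-V^*(\delta J^*)W=-Jc\,,\qquad c=(\delta V)W\,.
\end{equation}
The operator $(\delta J)a=\Pi[\eta\wedge a]$ contains no derivatives. So the left side has total order at most $s$ in $\eta$ and $W$.

The order of $c$ may be large, because $V$ may depend on high derivatives of $A$. Suppose that it is at least $s$. Then the leading symbol of $c$ is annihilated by $P(\kappa)$, where $\kappa$ is the total momentum. By \eqref{gr} and Proposition \ref{mod}(iii) with $M_1=\cP$, this symbol is a multiple of $\kappa$. We can therefore lower the order of $c$ by subtracting an expression $d_Ac'$, which does not change $Jc$. After finitely many steps $c$ has order at most $s-1$.

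It follows that the symbol of degree $s$ of the left side of \eqref{var} lies in the image of $P(\kappa)$. Evaluate it on the waves $(k,\eta)$ and $(\xi,W)$, and pair the result with $W'$. The image of $P(\xi')$ drops out, and we obtain \eqref{C}.
\end{proof}

\begin{prop}\label{hol}
The reduced symbol of an anchor is invariant under $\g$ and under $H$. That is, $B_\xi$ is a bilinear form on $U_\xi$ times the invariant form on $\g$, and
\begin{equation}
B_{h\xi}(hW',hW)=B_\xi(W',W)\qquad\text{for all }h\in H\,.
\end{equation}
\end{prop}

\begin{proof}
Let $f\in\h$ be a totally null plane, and let $\xi$ be a regular covector not orthogonal to it. Write $f=k_0\wedge\eta_0$ with $k_0\cdot\xi=0$ and $\eta_0\cdot\xi=1$. For $\tau\in\C$ the transformation
\begin{equation}
ha=a+\tau\big((\eta_0\cdot a)k_0-(k_0\cdot a)\eta_0\big)
\end{equation}
belongs to the one-parameter subgroup of $H$ generated by $f$. It fixes $\eta_0$ and takes $\xi$ to $\xi'=\xi+\tau k_0$. Moreover, $\eta_0\wedge(h^{-1}a-a)$ is a multiple of $f$ and is therefore orthogonal to $\m$. Hence
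\begin{equation}\label{inv}
\langle hY,\eta_0\wedge a\rangle=\langle Y,\eta_0\wedge a\rangle\qquad\text{for all }Y\in\m\,,\ a\in\C^n\,.
\end{equation}

Take $W,Y\in U_\xi\otimes\g$ and $e\in\g$. Apply \eqref{C} with $k=\tau k_0$, $\eta=\eta_0\otimes e$ and $W'=hY$. After moving $\ad_e$ to the first argument, it reads
\[
\langle\ad_ehY,\eta_0\wedge v(\xi)W\rangle=\langle\ad_eW,\eta_0\wedge v(-\xi')hY\rangle\,.
\]
By \eqref{inv} we may replace $hY$ by $Y$ on the left and $W$ by $hW$ on the right. Since $\eta_0\cdot\xi=\eta_0\cdot\xi'=1$, the definition of $B$ and \eqref{sym2} give
\begin{equation}\label{key}
B_\xi(\ad_eY,W)+B_{h\xi}(hY,\ad_ehW)=0\,.
\end{equation}

For $\tau=0$ this is $\g$-invariance. A simple Lie algebra has only one invariant bilinear form up to scale, which proves the first assertion. Substituting it into \eqref{key} and using $[\g,\g]=\g$, we find that $B$ is invariant under $h$. By continuity this also holds at the regular covectors orthogonal to $f$. The null planes in $\h$ span a nonzero ideal, and $\h$ is simple by Proposition \ref{list}. So their one-parameter subgroups generate $H$.
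\end{proof}

\medskip\noindent\textbf{Example} (continuation). The group $H=SL(2,\C)$ fixes $\pi$ and is transitive on nonzero $\mu$. So the polynomial \eqref{Kpm} is a scalar in $\operatorname{End}\g$ and does not depend on $\mu$. It vanishes unless $s=1$, and for $s=1$ it is a quartic form $K(\pi)$.

\section{Anchors of the gauge-theoretic models}

\subsection{Instanton equations without anchors}

If $\h$ is not radiative, then $B=0$ for every anchor. Proposition \ref{red} and induction on the order give $\HAn=0$.

Let $\h=\mathfrak{spin}(7)$; we may assume that it is radiative. The compact group $Spin(7)$ is transitive on orthonormal pairs in $\mathbb R^8$, with stabilizer $SU(3)$. So every nonzero null covector $\xi$ is fixed by a copy of $SU(3)$, under which $\xi^\perp/\C\xi=\mathbf3\oplus\bar{\mathbf3}$. The isotropic submodule $E_\xi$ is $\mathbf3$ or $\bar{\mathbf3}$, and $E_\xi\otimes E_\xi$ has no invariants. By Proposition \ref{hol}, $B=0$ for every anchor, and again $\HAn=0$. Together with Proposition \ref{list}, this proves Theorem \ref{main}(d).

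\subsection{The DUY and $G_2$-instanton equations}

Let $\h=\mathfrak{su}(m)$, $m\ge3$. The anchor of \cite{LS} has order $s_0=1$ and is
\begin{equation}
V_0W=I\,d_A\langle\omega,W\rangle\,.
\end{equation}
To check \eqref{anchor}, note that the $(2,0)$ and $(0,2)$ parts of $JV_0W$ are commutators with $F^{2,0}$ and $F^{0,2}$. The remaining part is a multiple of $\omega\,d_A^*d_A\langle\omega,W\rangle$, which is self-adjoint.

The group $SL(m,\C)$ is transitive on the null covectors $\xi=z+w$ with $z\ne0$ and $w\ne0$. For such $\xi$ the space $E_\xi$ is the line spanned by $I\xi$. Since $z\cdot w=0$, the equation $i_\xi W=0$ has solutions with $W_0\ne0$. So $V_0$ has nonzero reduced symbol.

Let $\h=\mathfrak g_2$. Then $\m\cong\C^7$ and $J$ is the self-adjoint curl operator. The identity $V_0$ is an anchor of order $s_0=0$. It is the canonical anchor of the Chern--Simons functional of \cite{DT}. Here $U_\xi=\ker P(\xi)$ has dimension three, so the reduced symbol is nonzero.

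The complex group $G_2$ is transitive on nonzero null covectors. Each of them is fixed by a copy of $SU(2)$, under which $\xi^\perp/\C\xi=\mathbf2\oplus\mathbf2\oplus\mathbf1$. Thus $E_\xi$ is a doublet, and $E_\xi\otimes E_\xi$ has exactly one invariant.

\begin{prop}
In both cases $\HAn=\C V_0$.
\end{prop}

\begin{proof}
Let $B_0$ be the reduced symbol of $V_0$. By Proposition \ref{hol} and the description above, the reduced symbol of any anchor $V$ is $\varphi B_0$ with $\varphi\in\cO$ independent of $\xi$. Homogeneity in $\xi$ forces $\varphi=0$ unless $s=s_0$. By Proposition \ref{red} we may therefore assume that $s=s_0$. Applying the same proposition to $v-\varphi v_0$, we may assume that $V=\varphi V_0+M$, where $M$ has order less than $s_0$.

Both $JVW$ and $JV_0W$ vanish in $N$. Hence
\[
\Pi(D\varphi\wedge V_0W)+JMW=0\quad\text{in }N\,,
\]
where $D\varphi$ is the total differential. Take the symbol of degree $s_0$ and pair it with $U_\xi\otimes\g$. This gives $(D\varphi\cdot\xi)B_0=0$ for all regular $\xi$, so $D\varphi=0$.

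The leading symbol of $\delta\varphi\in\Omega$ is then annihilated by every $\xi_i$. As $\cP$ has positive depth, $\delta\varphi=0$, and $\varphi$ is a constant. So $M$ is an anchor of order less than $s_0$, and it is trivial. The anchor $V_0$ is nontrivial by Proposition \ref{red}.
\end{proof}

This proves Theorem \ref{main}(b) and (c).

\subsection{Anti-self-dual Yang--Mills fields}

Write $S_j$ for the $j$th symmetric power of the dotted spinors, and $S$ for the undotted spinors. Thus $\m=S_2$ and $K\in S_4$. For a constant $c$ put
\begin{equation}\label{VK}
(V_KW)_{\alpha\da}=K_{\da\db\dc\dd}\nabla_\alpha{}^{\db}W^{\dc\dd}
+c\,\big(\nabla_\alpha{}^{\db}K_{\da\db\dc\dd}\big)W^{\dc\dd}\,.
\end{equation}
The second-order symbol of $JV_K$ is a multiple of $\xi^2K_{\da\db\dc\dd}$, which is a symmetric matrix on $S_2$. So the symbol of $V_K$ satisfies \eqref{sym}. Its reduced symbol is $K(\pi)$.

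\begin{prop}\label{exist}
There is a universal constant $c$ such that $V_K$ is an anchor for every solution $K$ of \eqref{tw}, on every oriented Riemannian four-manifold.
\end{prop}

\begin{proof}
The operator $\Delta=JV_K-(JV_K)^*$ is skew-adjoint and has order at most one. Its first-order symbol is a vector of symmetric matrices. It thus lies in
\[
S\otimes S_1\otimes(S_4\oplus S_0)=S\otimes(S_5\oplus S_3\oplus S_1)\,.
\]
This symbol depends linearly and equivariantly on $\nabla K$. By \eqref{tw}, $\nabla K$ lies in the irreducible module $S\otimes S_3$. By Schur's lemma the symbol equals $(c_0+c\,c_1)\nabla K$ for universal constants $c_0,c_1$.

Suppose that $c_1=0$. Then the second term of \eqref{VK} would give a nonzero symbol of degree zero satisfying \eqref{sym}. This is impossible by \eqref{Kpm} and Proposition \ref{red}. So we can choose $c=-c_0/c_1$, and then $\Delta$ has order zero.

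Now $\Delta$ is a universal equivariant expression, linear in $\nabla\nabla K$ and in the products of $K$ with the Riemannian and gauge curvatures. It has no undotted indices, so the gauge curvature can enter only through $F_{\da\db}\approx0$. Hence $\Delta$ acts trivially on $\g$ and takes values in $\Lambda^2S_2=S_2$. The part of $\nabla\nabla K$ without undotted indices consists of $\nabla^2K\in S_4$ and a commutator of derivatives. It follows that $\Delta$ is a multiple of the $S_2$-component of $\Psi\otimes K$, where $\Psi\in S_4$ is the self-dual Weyl spinor.

Put $\mathcal D_\alpha=\pi^\da\nabla_{\alpha\da}$. Equation \eqref{tw} says that $\mathcal D_\alpha K(\pi)=0$. Hence $\mathcal D^\alpha\mathcal D_\alpha K(\pi)=0$, and this expression is a nonzero multiple of the Jacobian of the binary quartics $\Psi(\pi)$ and $K(\pi)$. So $\Psi$ and $K$ are linearly dependent at every point. The summand $S_2$ occurs in $S_4\otimes S_4$ only in the skew part. Therefore $\Delta\approx0$.
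\end{proof}

The value of $c$ is not needed below. Evaluating $JV_KW=0$ in flat space, with $K$ the fourth power of a twistor, gives $c=3/5$.

\begin{prop}\label{asd}
The map $K\mapsto V_K$ is an isomorphism from the solutions of \eqref{tw} onto $\HAn$.
\end{prop}

\begin{proof}
Injectivity follows from Proposition \ref{red}. Let $V$ be any anchor. By the last Example and Proposition \ref{red}, we may assume that $V$ has order one and reduced symbol $K(\pi)$. At this stage the coefficients of $K$ lie in $\cO$. Subtracting a trivial anchor, we may further assume that
\[
(VW)_{\alpha\da}=K_{\da\db\dc\dd}\nabla_\alpha{}^{\db}W^{\dc\dd}+(MW)_{\alpha\da}\,,
\]
where $M$ has order zero.

We have $JVW=0$ in $N$. The terms of $JVW$ with two derivatives of $W$ reduce to $\nabla^2W$ and curvature terms. By the Weitzenb\"ock formula for $JJ^*$, they have order zero in $N$. Evaluate the symbol of degree one on $W=\pi\pi$ and pair it with $\pi\pi$. The operator $M$ drops out, and we are left with $\mu^\alpha\mathcal D_\alpha K(\pi)=0$. This is \eqref{tw} with total derivatives.

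The variation $\delta K$ satisfies the same equation. Its leading symbol $y(\pi)$, with coefficients in $\operatorname{gr}\Omega$, therefore obeys $\xi_{\alpha\da}\pi^\da y(\pi)=0$. For each complex $\xi\ne0$ this linear system has only the zero solution. So the coefficients of $y$ are annihilated by a power of the ideal $(\xi_1,\dots,\xi_4)$. Since $\cP$ has positive depth, $y=0$. Hence $\delta K=0$, and $K$ is a spinor field on $X$ satisfying \eqref{tw}.

By Proposition \ref{exist}, $V-V_K$ is an anchor. It has order zero and is therefore trivial.
\end{proof}

An anchor supplies the quadratic term of a BRST charge in the expansion in powers of the sources. Whether the expansion can be continued locally is a question raised in \cite{KLS} and studied in \cite{KLS1}. It is shown there that, on a contractible domain, the obstruction to the term of degree $l\ge3$ lies in a group $H^2_l(\delta_{KT}|d)_0$. This group is the homology of the Koszul--Tate differential, in resolution degree $l-2$, on local functionals of degree $l$ in the sources and of pure ghost number zero.

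\begin{prop}\label{brst}
For the anti-self-dual Yang--Mills equations all these groups vanish.
\end{prop}

\begin{proof}
The antifields resolve the shell. The sources of pure ghost number zero form the free resolution of $N$ defined by $J^*$ and $d_A^*$. So the group in question is a direct summand of the homology, in degree $l-2$, of the $l$th tensor power of this resolution modulo total divergences.

Filter by order and remove all derivatives from the first factor by integration by parts. The other $l-1$ factors then resolve $\cM=\cN^{\otimes(l-1)}$. Up to tensoring with $\cO$ and copies of $\g$, the associated graded complex has the homology of
\[
\cM\xrightarrow{\ \kappa\ }\cM\otimes\C^4\xrightarrow{P(\kappa)}\cM\otimes\m\,,
\]
placed in degrees $2,1,0$. For $l\ge3$, Proposition \ref{mod}(iii) shows that this homology vanishes in positive degrees. The filtration is exhaustive and bounded below, so the same holds for the original complex.
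\end{proof}

Propositions \ref{asd} and \ref{brst} prove Theorem \ref{main}(a). We record what it gives on particular backgrounds.

On $\mathbb R^4$ the solutions of \eqref{tw} form the module $\mathrm{Sym}^4\C^4$ of the conformal algebra \cite{PR}, of dimension $35$. The translation invariant solutions are the constant ones. They form the irreducible module $S_4$ of the rotation group. Hence no nontrivial class of anchors is Euclidean invariant, even up to a factor.

More generally, when $\Psi=0$ the solutions are the holomorphic anticanonical sections on the twistor space \cite{Hi}. On a K\"ahler surface the square of the K\"ahler form is a parallel solution, and it gives the anchor of \cite{LS}.

If $\Psi$ does not vanish identically, then $\dim\HAn\le1$. Indeed, where $\Psi\ne0$ any two solutions are pointwise proportional, and \eqref{tw} forces their ratio to be locally constant. A solution that vanishes on an open set is zero, since \eqref{tw} is of finite type.

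\subsection{The Seiberg--Witten equations}

The fields are an abelian connection and a charged spinor $\psi_\da$. After complexification $\psi$ and $\bar\psi$ are independent. With suitable normalizations the equations are
\begin{equation}
F_{\da\db}=\psi_{(\da}\bar\psi_{\db)}\,,\qquad
(\nabla+A)^{\alpha\da}\psi_\da=0\,,\qquad(\nabla-A)^{\alpha\da}\bar\psi_\da=0\,.
\end{equation}
Anchors are defined by \eqref{anchor}. In the definition of trivial anchors, $d_A$ is replaced by the gauge generator $\varepsilon\mapsto(d\varepsilon,-\varepsilon\psi,\varepsilon\bar\psi)$.

The symbol of this generator is $(\xi,0,0)$. The symbol of $J$ is the direct sum of the four-dimensional symbol $P$ and two Weyl symbols $\xi^{\alpha\da}$. The product of a Weyl symbol with its adjugate is a multiple of $p$, which takes the place of Proposition \ref{YM}. Its cokernel is annihilated by $p$ and has projective dimension one. There are no Noether identities.

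Consequently Proposition \ref{mod}, formula \eqref{gr} and the first part of Proposition \ref{red} hold with the same proofs. Here $B=0$ means that $v$ induces the zero map from adjoint polarizations to polarizations. The second variation $T''$ of the equations contains no derivatives, so Proposition \ref{cross} holds as well. For $\xi_1+\xi_2+\xi_3=0$ it reads
\begin{equation}\label{CSW}
\langle W_3,T''(\eta,v(\xi_1)W_1)\rangle=\langle W_1,T''(\eta,v(\xi_3)W_3)\rangle\,,
\end{equation}
where $W_1$, $\eta$, $W_3$ are waves with momenta $\xi_1$, $\xi_2$, $\xi_3$.

\begin{proof}[Proof of Theorem \ref{SW}]
At $\xi=\mu\pi$ a polarization has the form $(\mu\chi,\,y\pi,\,\bar y\pi)$. Its coordinates are $(u,y,\bar y)$, with $u=\pi^\da\chi_\da$. An adjoint polarization has the form $(w\,\pi\pi,\,\lambda\mu,\,\bar\lambda\mu)$.

Take $\xi_j=\mu_j\pi$, where $\mu_1,\mu_3$ are independent and $\mu_2=-\mu_1-\mu_3$. Let $(u_2,y_2,\bar y_2)$ be the coordinates of $\eta$. For $j=1,3$ let $(u_j,y_j,\bar y_j)$ be those of $v(\xi_j)W_j$. The term $\psi\bar\psi$ contributes nothing to \eqref{CSW}, since $\pi^\da\pi_\da=0$. Up to an overall sign, the left side is
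\[
\mu_{3\alpha}\mu_1^\alpha\,\big(\lambda_3(u_1y_2-u_2y_1)-\bar\lambda_3(u_1\bar y_2-u_2\bar y_1)\big)\,.
\]
The right side is obtained by exchanging the labels $1$ and $3$. Comparing the coefficients of $y_2$, $\bar y_2$ and $u_2$ gives
\begin{equation}
\lambda_3u_1=-\lambda_1u_3\,,\qquad \bar\lambda_3u_1=-\bar\lambda_1u_3\,,\qquad
\lambda_3y_1-\bar\lambda_3\bar y_1=-(\lambda_1y_3-\bar\lambda_1\bar y_3)\,.
\end{equation}

By the first two relations, $u_1=0$ whenever $\lambda_1=0$ or $\bar\lambda_1=0$. As $u_1$ is linear in $W_1$, it vanishes identically. By the third relation, $y_1=\bar y_1=0$ whenever $\lambda_1=\bar\lambda_1=0$. So $y_1$ and $\bar y_1$ are linear combinations of $\lambda_1$ and $\bar\lambda_1$.

The coefficients in these combinations are homogeneous of degree $s+1>0$ in $\mu_1$. But the right side of the third relation does not depend on $\mu_1$. Hence these coefficients vanish too.

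Thus every anchor has zero reduced symbol, and induction on the order shows that it is trivial.
\end{proof}

\section{Conclusion}

For non-abelian instanton equations the choice of a Lagrange anchor is a finite-dimensional problem, and Theorem \ref{main} solves it. The constraint comes from the interaction: crossing symmetry of the cubic vertex makes the symbol of an anchor invariant under the holonomy algebra $\h$.

This settles the reach of the Noether theorem of \cite{KLS}, and of the quantization method of \cite{KazLS}, for these models. For the DUY and $G_2$ equations the map from characteristics to rigid symmetries is canonical up to a factor. For $Spin(7)$ instantons, quaternionic instantons and Seiberg--Witten monopoles every anchor gives the zero map, and the method offers only the trivial quantization. In four dimensions each solution of the twistor equation \eqref{tw} gives a local BRST charge. On flat space there is a $35$-parameter family of them, and every nontrivial member breaks Euclidean invariance.

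Our results concern local anchors for the equations in their original fields. They do not exclude Lagrangian theories with additional propagating fields, such as those obtained by introducing Lagrange multipliers. We have also not examined anomalies, which may distinguish among the four-dimensional anchors. Self-dual gravity and the interacting higher-spin equations remain to be treated. For the latter, the main difficulty is that their vertices have no bound on the number of derivatives.

\end{document}
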